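\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf A Bound on the Lattice Conformal Window\\ from Reflection Positivity}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a universal lower bound on the number of massless flavors at which a strongly coupled lattice gauge theory can become conformal. For every compact simple gauge group and every non-trivial irreducible representation $R$, four-dimensional staggered fermions break chiral symmetry spontaneously if $n_fT(R)\le 12.64\,C(R)-2C_2$ and the bare 't Hooft coupling exceeds an explicit finite value. This range contains every staggered theory below the worldline estimate $n_fT(R)/C_2=4$, and reaches $10.64$ for adjoint matter. The proof combines an infrared bound, valid at all couplings, with an exact sum rule. Earlier proofs for gauge theories required infinite coupling, one staggered field and a group $U(N)$ of small rank. The bound is one-sided and is not a statement about the continuum limit.
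\end{abstract}

\section{Introduction}

Take a non-abelian gauge theory with $n_f$ massless Weyl fermions in a representation $R$. For small $n_f$ it is expected to break chiral symmetry. Just before asymptotic freedom is lost, it has an infrared fixed point instead \cite{BZ}. The value $n_f^\star$ at which the fixed point first appears is the lower end of the conformal window.

Armoni \cite{Armoni} expanded the fermion determinant in Wilson loops, assumed that the series is geometric, and identified $n_f^\star$ with its radius of convergence. For the fundamental and two-index representations of the classical groups this gave
\begin{equation}
\lambda\, n_f^\star\,\frac{T(R)}{C_2}=1 ,\qquad \lambda\approx\frac14 , \label{armoni}
\end{equation}
with $\lambda$ estimated from SQCD. Here $\tr T^aT^b=T(R)\delta^{ab}$ and $C_2$ is the adjoint Casimir. We shall also write $T^aT^a=C(R)$ and $d_R=\dim R$. Other estimates use the gap equation \cite{ladder}, a conjectured beta function \cite{RS}, topological excitations \cite{PU}, expansions about the upper end of the window \cite{expansion}, or functional methods \cite{functional}. All of them involve a truncation or a conjecture.

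The same question arises on the lattice at fixed bare coupling. Simulations at infinite coupling find a flavor-driven transition to a chirally symmetric, apparently conformal phase \cite{FKU}, which has also been studied by partial resummations \cite{resum}. The closest rigorous result is that of Salmhofer and Seiler \cite{SS}. In four dimensions they proved chiral long-range order for one staggered field, gauge group $U(N)$ with $N\le4$, and no plaquette term. Later proofs concern dimer models \cite{Taggi} and four-fermion models without gauge fields \cite{fourfermi}. We know of none that covers $SU(3)$, a finite gauge coupling, or a number of flavors that grows with the number of colors.

In this paper we prove the following. Let $G$ be a compact connected simple Lie group, and let $R$ and $P$ be non-trivial irreducible representations. Couple $N_s\ge1$ massless staggered fields in $R$ to the plaquette action in $P$, with bare coupling $0<g\le\infty$. In the usual counting there are $N_f=4N_s$ Dirac fermions, or $n_f=8N_s$ Weyl fermions. Set
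\begin{equation}
\rho=\max\left\{1,\ \frac{n_fT(R)+2C_2}{4C(R)}-1\right\},\qquad
\epsilon=\frac{48}{g^2\sqrt{C(R)C(P)}} . \label{rhoeps}
\end{equation}
{\it Chiral symmetry is spontaneously broken whenever}
\begin{equation}
\frac{81}{25}\,\rho+\frac95\,\epsilon<7 . \label{result}
\end{equation}
More precisely, let $v_*>0$ solve $\rho v_*+\epsilon\sqrt{v_*}=7$. The long-range order parameter $M$ and the condensate $\Sigma$, defined in \eqref{order} below, obey
\begin{equation}
M\ge M_0,\qquad \Sigma\ge\frac25M_0,\qquad
M_0^2=\frac{d_R}{64}\left(v_*-\frac{81}{25}\right)>0 . \label{quant}
\end{equation}
Both quantities vanish in a conformal phase. Hence, at infinite or sufficiently large finite $g^2C_2$, conformality requires
\begin{equation}
n_f\,\frac{T(R)}{C_2}>12.64\,\frac{C(R)}{C_2}-2 . \label{bound}
\end{equation}
We shall also see that every such theory with $n_fT(R)/C_2<4$ breaks chiral symmetry for $g^2C_2\ge450$. At strong bare coupling this proves the half of \eqref{armoni} that excludes conformality, enlarges its range, and extends it to all simple groups and representations. We do not prove the other half, and we do not reach the continuum limit.

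The idea is to bound the fluctuation of the quark propagator across one link from both sides. Reflection positivity shows that it is small unless there is long-range order. The equation of motion of the link shows that it is large unless there are many flavors or the coupling is weak. The strategy of confronting an infrared bound \cite{FSS} with a nearest-neighbor sum rule comes from \cite{KLS,SS}. Reflection positivity for gauge theories is due to \cite{OS}, and a sharpened infrared bound for dimers appears in the current version of \cite{Taggi}. What is new here is that both inequalities are obtained without integrating out the gauge field. This removes the restrictions on the group, the flavor number and the plaquette term.

Section 2 derives the two inequalities for $SU(N_c)$ with fundamental fermions. Section 3 treats general groups and matter. Section 4 bounds the one numerical constant and completes the proof. Section 5 compares the result with other work and describes its limits.

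\section{Chiral symmetry breaking in $SU(N_c)$ lattice gauge theory with fundamental fermions}

In this section $R=P$ is the fundamental representation, so that $d_R=C_2=N_c$, $T(R)=\frac12$ and $C(R)=(N_c^2-1)/2N_c$. We keep the general symbols for later use.

The lattice $\Lambda$ is a four-dimensional torus of even side $L\ge4$, with link variables $U_{xy}=U_{yx}^{-1}$. The partition function at quark mass $m$ is
\begin{equation}
Z_m=\int dU\,e^{-S}\det(D+m)^{N_s},\qquad
S=-\frac{1}{g^2T(P)}\sum_{\square}\re\tr_PU_\square .
\end{equation}
For neighboring sites $D_{xy}=\eta_{xy}U_{xy}$, taken in the representation $R$. All other blocks vanish, and we omit the conventional factor $\frac12$.

The $\eta_{xy}=-\eta_{yx}=\pm1$ are the staggered signs, with antiperiodic boundary conditions in all directions. Their product is $-1$ around every plaquette and along every straight closed line. Any two sign patterns with these properties differ by sign changes of the fermion fields at individual sites. Our observables are insensitive to such changes, so their expectations have all the symmetries of the torus.

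With even sites listed first,
\begin{equation}
D=\begin{pmatrix}0&A\\-A^\dagger&0\end{pmatrix},\qquad \det D=|\det A|^2 . \label{block}
\end{equation}
The determinant is real analytic and is non-zero at $U=1$, so $D^{-1}$ exists almost everywhere. All expectations below are taken at $m=0$.

Write $\det D=\int e^{\bar\chi D\chi}$, normalized by $\int\prod\bar\chi\chi=1$. Let $\sigma_x=\bar\chi_x\chi_x$ be the mass operator of the first staggered field. With $\|X\|^2=\tr X^\dagger X$, Wick's theorem gives
\begin{equation}
\cG(x-y)\equiv\vev{\sigma_x\sigma_y}=\vev{\|(D^{-1})_{yx}\|^2}.
\end{equation}
This vanishes at even separations. Its Fourier transform therefore obeys $\hat\cG(p+\hat\pi)=-\hat\cG(p)$, where $\hat\pi=(\pi,\pi,\pi,\pi)$. The order parameters of the exact staggered chiral symmetry are $M=\liminf_{L\to\infty}M_L$ and $\Sigma$, where
\begin{equation}
M_L^2=\frac{2}{|\Lambda|}\sum_x\cG(x),\qquad
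\Sigma=\liminf_{m\downarrow0}\,\liminf_{L\to\infty}\frac{\log(Z_m/Z_0)}{mN_s|\Lambda|} . \label{order}
\end{equation}

For a link $(x,y)$ define
\begin{equation}
W=D_{xy}(D^{-1})_{yx}.
\end{equation}
The eight such matrices at a site $x$ add up to the identity, so $\vev{\tr W}=d_R/8$. The fluctuation that we shall bound is
\begin{equation}
v=\frac{64}{d_R}\,\vev{\|W-\tfrac18\|^2}=\frac{64}{d_R}\,\cG(e)-1 , \label{vdef}
\end{equation}
where $e$ is a unit vector.

\paragraph{Reflection positivity.}
Let $t_{xy}=\bar\chi_xD_{xy}\chi_y+\bar\chi_yD_{yx}\chi_x$. Given real functions $h$ and $\mu$ on $\Lambda$, define $Z(h,\mu)$ by modifying the first staggered field in $Z_0$. We insert $\exp\sum_x\mu_x\sigma_x$, and on each link we replace $e^{t_{xy}}$ by
\begin{equation}
k_{xy}=(\cos\theta)^{d_R}\exp\left[\frac{t_{xy}}{\cos\theta}+\tan\theta\,(\sigma_x-\sigma_y)\right],
\qquad\theta=h_x-h_y . \label{kernel}
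\end{equation}
This is gauge invariant and symmetric in $x$ and $y$. If $D_{xy}=1$, it is a product over colors. With $s=\bar\chi\chi$ for a single color, each factor equals
\begin{align}
&\cos\theta\,(1+s_xs_y)+\sin\theta\,(s_x-s_y)+\bar\chi_x\chi_y+\chi_x\bar\chi_y\nonumber\\
&\quad=(\cos h_x+s_x\sin h_x)(\cos h_y+s_y\sin h_y)\nonumber\\
&\qquad+(\sin h_x-s_x\cos h_x)(\sin h_y-s_y\cos h_y)+\bar\chi_x\chi_y+\chi_x\bar\chi_y . \label{factor}
\end{align}
In particular, \eqref{kernel} is regular at $\cos\theta=0$, and $Z$ is a trigonometric polynomial in $h$.

Let $r$ be the reflection in a pair of opposite hyperplanes that bisect links and divide $\Lambda$ into halves $\Lambda_\pm$. Let $h^\pm$ be the $r$-symmetric function equal to $h$ on $\Lambda_\pm$, and define $\mu^\pm$ likewise. We claim that
\begin{equation}
|Z(h,\mu)|^2\le Z(h^+,\mu^+)\,Z(h^-,\mu^-), \label{schwarz}
\end{equation}
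with both factors on the right non-negative.

First choose convenient signs. Keep $\eta$ inside $\Lambda_+$, put $\eta_{ry,rx}=\eta_{xy}$ for $x,y\in\Lambda_+$, and put $\eta_{x,rx}=1$ on the cut links, with $x\in\Lambda_+$. Loops within one half then have the required product. On a cut plaquette or a cut straight line, the uncut signs cancel in pairs and the two cut links give $(+1)(-1)$. The choice is therefore admissible. No two cut links share a site, so a gauge transformation sets $U=1$ on all of them.

Next define an antilinear map $\Theta$, reversing the order of products, by
\begin{equation}
\Theta\chi_x=\bar\chi_{rx},\qquad\Theta\bar\chi_x=\chi_{rx},\qquad
\Theta U_{xy}^{ij}=\overline{U_{rx,ry}^{ij}} .
\end{equation}
Then $\Theta s_x=s_{rx}$, and $\Theta t_{xy}=t_{rx,ry}$ for links in $\Lambda_+$. Thus the weight in $\Lambda_-$ is the image under $\Theta$ of the weight in $\Lambda_+$ with sources $(h\circ r,\mu\circ r)$.

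Every term of \eqref{factor} has the form $a(h_x)\,\Theta a(h_{rx})$, where $a$ has definite Grassmann parity. The other staggered fields give the same expression with $h=0$. A cut plaquette has trace $\sum_{ij}U^{ij}_{xy}\,\Theta U^{ij}_{xy}$. Its Boltzmann factor is therefore a uniformly convergent sum of terms $a\,\Theta a$ with non-negative coefficients.

Such terms multiply without signs: if $b$ and $b'$ have equal parity, then $b\,\Theta b'$ is even and $(a\,\Theta a')(b\,\Theta b')=ab\,\Theta(a'b')$. Moreover $\int a\,\Theta a'=(\int_+a)\overline{(\int_+a')}$, where $\int_+$ integrates over the fields in $\Lambda_+$. This holds because $\Theta$ maps the top Grassmann monomial of one half to that of the other. Consequently
\begin{equation}
Z(h,\mu)=\sum_\alpha I_\alpha(h,\mu)\,\overline{I_\alpha(h\circ r,\mu\circ r)},
\end{equation}
where each $I_\alpha$ depends only on the restriction of its arguments to $\Lambda_+$. The Schwarz inequality gives \eqref{schwarz}.

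We use \eqref{schwarz} through a standard maximum argument (see \cite{FILS}). Suppose that a function $\zeta\ge0$ of site configurations $\phi$ attains its maximum, and that $\zeta(\phi)^2\le\zeta(\phi^+)\zeta(\phi^-)$ for every $r$. Then some constant configuration is a maximizer. Indeed, take a maximizer with the fewest links on which $\phi_x\ne\phi_y$. If there is such a link, reflect through it. Both $\phi^+$ and $\phi^-$ are maximizers, and one of them has fewer such links, which is a contradiction.

\paragraph{The upper bound on $v$.}
The choice $\zeta(h)=|Z(h,0)|$ gives $|Z(h,0)|\le Z_0$. We expand this to second order in $h$, using
\begin{equation}
k_{xy}=\exp\left[t_{xy}+\theta(\sigma_x-\sigma_y)+\tfrac12\theta^2(t_{xy}-d_R)+O(\theta^3)\right].
\end{equation}
Since $\vev{\sigma_x}=0$ and $\vev{t_{xy}}=2\vev{\tr W}=d_R/4$, we find
\begin{equation}
\Big\langle\Big(\sum_{\rm links}(h_x-h_y)(\sigma_x-\sigma_y)\Big)^2\Big\rangle
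\le\frac{3d_R}{4}\sum_{\rm links}(h_x-h_y)^2 .
\end{equation}
Put $\gamma(p)=\frac14\sum_\nu\cos p_\nu$. The function $h_x=\cos(p\cdot x)$ is an eigenfunction of minus the lattice Laplacian, with eigenvalue $8(1-\gamma)$. Hence
\begin{equation}
\hat\cG(p)\le\frac{3d_R}{32\,(1-\gamma(p))},\qquad p\ne0 . \label{ir}
\end{equation}
This infrared bound holds for all $g$ and all $N_s$.

By cubic symmetry, $\cG(e)=|\Lambda|^{-1}\sum_p\gamma(p)\hat\cG(p)$. The modes $0$ and $\hat\pi$ together contribute $M_L^2$. For the other modes we apply \eqref{ir} at $p$ if $\gamma\ge0$, and at $p+\hat\pi$ if $\gamma<0$. With \eqref{vdef} this gives
\begin{equation}
v\le\frac{64M_L^2}{d_R}+6J_L-1,\qquad
J_L=\frac1{|\Lambda|}\sum_{p\ne0,\hat\pi}\frac{|\gamma|}{1-|\gamma|} . \label{upper}
\end{equation}

\paragraph{The lower bound on $v$.}
Fix a link with $x$ even, so that $W=A_{xy}(A^{-1})_{yx}$. Let $\nabla_a$ be the derivative along $U_{xy}\to e^{i\tau T^a}U_{xy}$. Only one block of $A$ varies, and therefore
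\begin{equation}
\nabla_a\log\det A=i\tr T^aW,\qquad \nabla_aW=iT^aW-iWT^aW .
\end{equation}
Define $\xi_a=\im\tr T^aW$ and $\Phi(X)=\sum_aT^aXT^a$. Then
\begin{equation}
\nabla_a\log\det D=-2\xi_a,\qquad
\sum_a\nabla_a\xi_a=\re\left[C(R)\tr W-\tr W\Phi(W)\right].
\end{equation}
The Haar integral of $\sum_a\nabla_a[\xi_ae^{-S}(\det D)^{N_s}]$ vanishes. Zeros of the determinant cause no difficulty. The bracket is proportional to $e^{-S}\nabla_a(\det D)^{N_s}$ and is smooth, and each term below is integrable because $\|W\|^2\det D$ is bounded. We obtain
\begin{equation}
\tfrac18C(R)d_R=\vev{\re\tr W\Phi(W)}+2N_s\vev{|\xi|^2}+\vev{\xi\cdot\nabla S}.
\end{equation}
Write $W=\frac18+H+iK$ with $H$ and $K$ Hermitian. The map $\Phi$ is symmetric on Hermitian matrices, $\Phi(1)=C(R)$, and $\vev{\tr H}=0$. This yields the exact sum rule
\begin{equation}
\tfrac7{64}C(R)d_R=\vev{\tr H\Phi(H)-\tr K\Phi(K)}+2N_s\vev{|\xi|^2}+\vev{\xi\cdot\nabla S}. \label{sumrule}
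\end{equation}
The flavor number appears explicitly only once, multiplying a correlator of two quark loops. There is no series in $N_f$ to be summed.

For the fundamental representation $\Phi(X)=\frac12\tr X-X/2N_c$. It follows that, for Hermitian $X$,
\begin{equation}
|\tr X\Phi(X)|\le C(R)\|X\|^2,\qquad \Phi(T^a)=\left(C(R)-\tfrac12C_2\right)T^a . \label{phi}
\end{equation}
Split $K=K_\parallel+K_\perp$, where $K_\parallel$ is the orthogonal projection on the span of the generators. The map $\Phi$ preserves this splitting, and $|\xi|^2=T(R)\|K_\parallel\|^2$. The first two terms on the right of \eqref{sumrule} are thus at most
\begin{multline}
C(R)\vev{\|H\|^2+\|K_\perp\|^2}+\left(2N_sT(R)-C(R)+\tfrac12C_2\right)\vev{\|K_\parallel\|^2}\\
\le\tfrac1{64}C(R)d_R\,\rho\,v .
\end{multline}

For the last term, note that the link lies in six plaquettes. Bessel's inequality gives $\sum_a|\tr_PT^aU_\square|^2\le T(P)d_P$ for each of them. Therefore
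\begin{equation}
|\nabla S|\le\frac6{g^2}\sqrt{\frac{d_P}{T(P)}},\qquad
\vev{|\xi|^2}\le\tfrac1{64}T(R)d_R\,v . \label{force}
\end{equation}
Using $C(R)d_R=T(R)\dim G$, and the same relation for $P$, we get $|\vev{\xi\cdot\nabla S}|\le\frac1{64}C(R)d_R\,\epsilon\sqrt v$. The sum rule now implies
\begin{equation}
7\le\rho\,v+\epsilon\sqrt v,\qquad\text{that is,}\qquad v\ge v_* . \label{lower}
\end{equation}
Together with \eqref{upper}, this gives, in every volume,
\begin{equation}
M_L^2\ge\frac{d_R}{64}\left[v_*-(6J_L-1)\right]. \label{master}
\end{equation}

\paragraph{The condensate.}
We now show that $M\ge M_0>0$ implies $\Sigma\ge\frac25M_0$. For spin systems such an implication goes back to Griffiths \cite{Griffiths}. Here $\sigma_x$ is nilpotent, and a separate argument is needed.

Let $m>0$. For $B\subset\Lambda$ put $\sigma_B=\sum_{x\in B}\sigma_x$, and let $f=|\Lambda|^{-1}\log\vev{e^{m\sigma_\Lambda}}$. By \eqref{block} all principal minors of $D$ are non-negative. Hence $\vev{e^{m\sigma_B}}$ is a polynomial in $m$ with non-negative coefficients.

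By \eqref{schwarz} with $h=0$ and $\mu=m1_B$, the maximum argument applies to $\zeta(1_B)=\vev{e^{m\sigma_B}}e^{-|B|f}$. This function equals $1$ for $B=\emptyset$ and for $B=\Lambda$, so $\zeta\le1$. It follows that
\begin{equation}
\frac{\log(Z_m/Z_0)}{N_s|\Lambda|}\ \ge\ f\ \ge\ \frac1{|B|}\log\left(1+\tfrac12m^2\vev{\sigma_B^2}\right). \label{chess}
\end{equation}
The first step is Jensen's inequality for the positive variable $\det(D+m)/\det D$.

Take $B$ to be a cube of even side, so that $\hat1_B(\hat\pi)=0$. In the Fourier sum for $\vev{\sigma_B^2}$, keep the zero mode and use $\hat\cG(p)\ge-3d_R/[32(1+\gamma)]$ for the rest. This gives
\begin{equation}
\liminf_{L\to\infty}\frac{\vev{\sigma_B^2}}{|B|^2}\ge\frac{M_0^2}{2}
-\frac{3d_R}{32}\int\frac{d^4p}{(2\pi)^4}\,\frac{|\hat1_B(p)|^2}{|B|^2(1+\gamma)} .
\end{equation}
The integral tends to zero as $B$ grows, by dominated convergence. Finally let $m\downarrow0$, choosing $B$ so that $m|B|\to4/M_0$. Then \eqref{chess} gives
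\begin{equation}
\Sigma\ge\tfrac14M_0\log5>\tfrac25M_0 . \label{cond}
\end{equation}

\section{General representations and gauge groups}

The proofs of \eqref{upper} and \eqref{cond} hold for link matrices in any unitary representation. The sum rule \eqref{sumrule} and the estimates \eqref{force} hold for any irreducible $R$ and $P$. Only \eqref{phi} remains to be checked.

For Hermitian $X$, the Schwarz inequality gives
\begin{equation}
|\tr X\Phi(X)|\le\sum_a\|T^aX\|\,\|XT^a\|=\sum_a\|T^aX\|^2=C(R)\|X\|^2 .
\end{equation}
The second relation in \eqref{phi} follows by expanding $\sum_a[T^a,[T^a,T^b]]=C_2T^b$. Hence \eqref{master} holds for all $G$, $R$ and $P$, with the same $J_L$. No large-$N$ equivalence is needed to relate different theories.

Several representations can be treated together. Suppose there are $N_i$ staggered fields in $R_i$. The bound \eqref{upper} holds for each species separately. In the sum rule for species $j$ the flavor term becomes $2\sum_iN_i\vev{\xi^{(i)}\cdot\xi^{(j)}}$. Choose the $j$ that maximizes $\vev{|\xi^{(j)}|^2}/T(R_j)^2$. By the Schwarz inequality the flavor term is then at most
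\begin{equation}
2\sum_iN_iT(R_i)\,\vev{\|K^{(j)}_\parallel\|^2}.
\end{equation}
Thus in each volume at least one species obeys \eqref{master}, with $n_fT(R)$ replaced by $8\sum_iN_iT(R_i)$.

The argument also applies to $U(N)$ with fundamental fermions. There $C(R)=N/2$, $K=K_\parallel$, and $\Phi(X)=\frac12\tr X$ is positive semidefinite. Dropping $-\tr K\Phi(K)$ from \eqref{sumrule} gives \eqref{master} with $\rho=\max\{1,2N_s/N\}$. Condition \eqref{result} then holds at strong coupling for all $N_s\le N$, which includes the four-dimensional gauge theories of \cite{SS}.

Table 1 lists the Casimir ratios for the cases considered in \cite{Armoni} and for the exceptional groups.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Group & $R$ & $C(R)/C_2$ & Right side of \eqref{bound}\\
\hline
$SU(N)$ & fundamental & $(N^2-1)/2N^2$ & $4.32$\\
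$SU(N)$ & sym., antisym. & $(N\pm2)(N\mp1)/N^2$ & $10.64$\\
$SO(N)$ & vector & $(N-1)/(2N-4)$ & $4.32$\\
$SO(N)$ & symmetric & $N/(N-2)$ & $10.64$\\
$Sp(2N)$ & fundamental & $(2N+1)/(4N+4)$ & $4.32$\\
$Sp(2N)$ & antisymmetric & $N/(N+1)$ & $10.64$\\
\hline
any & adjoint & $1$ & $10.64$\\
$G_2$ & $\mathbf{7}$ & $1/2$ & $4.32$\\
$F_4$ & $\mathbf{26}$ & $2/3$ & $6.42$\\
$E_6$ & $\mathbf{27}$ & $13/18$ & $7.12$\\
$E_7$ & $\mathbf{56}$ & $19/24$ & $8.00$\\
\hline
\end{tabular}
\caption{The bound on $n_fT(R)/C_2$, to be compared with the value $4$ in \eqref{armoni}. In the first six rows the last column is the limit $N\to\infty$.}
\end{table}

\section{A bound on the constant from lattice walks}

The summand of $J_L$ has two singularities of type $1/p^2$, which are integrable in four dimensions. Therefore
\begin{equation}
J_L\to J=\int\frac{d^4p}{(2\pi)^4}\left[\frac{2\gamma^2}{1-\gamma^2}+\frac{|\gamma|}{1+|\gamma|}\right]. \label{J}
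\end{equation}
Since $\gamma$ and $-\gamma$ have the same distribution, the first term integrates to $16G_0-2$. Here
\begin{equation}
G_0=\int\frac{d^4p}{(2\pi)^4}\,\frac1{8(1-\gamma)}=0.15493339\ldots
\end{equation}
is the massless lattice propagator at the origin \cite{LW}. The first term thus contributes less than $0.478935$.

For the second term put $Y=64\gamma^2$. The integrand is
\begin{equation}
\varphi(Y)=\frac{\sqrt Y}{8+\sqrt Y}=\frac8\pi\int_0^\infty\frac{Y}{Y+u}\,\frac{du}{\sqrt u\,(u+64)} .
\end{equation}
The integral representation shows that $\varphi^{(4)}<0$. By the remainder formula for Hermite interpolation, a cubic tangent to $\varphi$ at two positive points lies above $\varphi$ for all $Y\ge0$.

The averages of $Y$, $Y^2$ and $Y^3$ count closed walks of length $2$, $4$ and $6$ on $\mathbb Z^4$. They equal $8$, $168$ and $5120$. The same moments belong to the probability measure supported at the two points
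\begin{equation}
Y_\pm=\frac{236\pm\sqrt{35000}}{13},\qquad\text{with weight}\quad
w_+=\frac{8-Y_-}{Y_+-Y_-}<0.147216
\end{equation}
at $Y_+$. Take the cubic tangent to $\varphi$ at these points. Since $\varphi(Y_+)<0.416264$ and $\varphi(Y_-)<0.195156$, the second term of \eqref{J} contributes at most
\begin{equation}
w_+\varphi(Y_+)+(1-w_+)\varphi(Y_-)<0.227710 .
\end{equation}
Thus $J<0.70665$, and
\begin{equation}
6J-1<\frac{81}{25}.
\end{equation}
Condition \eqref{result} says precisely that $v_*>81/25$. Equations \eqref{master} and \eqref{cond} therefore prove \eqref{quant}. If $n_fT(R)\le12.64\,C(R)-2C_2$, then $\rho\le2.16<175/81$, so \eqref{result} holds for small $\epsilon$. This proves \eqref{bound}.

It remains to check the claim about the range $n_fT(R)/C_2<4$. The only non-trivial irreducible representations with $C(R)<C_2/2$ are the defining representations of $SU(N)$ and $Sp(2N)$ and their conjugates. In all cases $C(R)\ge3C_2/8$ (see the tables in \cite{Slansky}). Now $\rho\le2$ is equivalent to
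\begin{equation}
n_fT(R)\le12\,C(R)-2C_2 ,
\end{equation}
which is immediate in this range if $C(R)\ge C_2/2$. For the defining representations $n_fT(R)=4N_s$, and $N_s$ is an integer. For $SU(N)$ we then have $4N_s\le4N-4<4N-6/N$. For $Sp(2N)$ we have $4N_s\le4N<4N+1$. Hence $\rho\le2$ throughout. Since $\epsilon\le128/(g^2C_2)$, condition \eqref{result} holds for $g^2C_2\ge450$.

Individual theories do better. Take $SU(3)$ with the usual Wilson action and $\beta=6/g^2$. Then \eqref{result} proves chiral symmetry breaking in the following ranges:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$R$ & $N_f$ & $\rho$ & Range\\
\hline
fundamental & 4 & $1$ & $0\le\beta\le0.34$\\
fundamental & 8 & $13/8$ & $0\le\beta\le0.16$\\
adjoint & 4 & $3/2$ & $0\le\beta\le0.29$\\
sextet & 4 & $1$ & $0\le\beta\le0.55$\\
\hline
\end{tabular}
\end{center}

\section{Discussion}

We have shown that a strongly coupled staggered theory cannot be conformal, or chirally symmetric in any other way, unless its matter content satisfies \eqref{bound}. As in \eqref{armoni}, the flavor number enters through $n_fT(R)$, and one constant serves for all theories. Here that constant is fixed by a lattice integral, with no input from supersymmetry. The allowed range of the 't Hooft coupling is uniform in the rank of the group.

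Our bound differs in form from \eqref{armoni} because it also contains $C(R)$. The reason is visible in \eqref{sumrule}: the gauge field disorders a quark in proportion to $C(R)$, while the sea quarks oppose this in proportion to $n_fT(R)$. For fundamental fermions at large $N_c$, the proven range is $N_f\le4.32\,N_c$. For adjoint fermions it includes $n_f=8$ for every group, twice the value in \eqref{armoni}. So \eqref{armoni} with $\lambda\approx1/4$ cannot describe the threshold at strong bare coupling.

The adjoint example also shows the main limitation of the result. With $n_f=8$ the theory is not asymptotically free, and at weak coupling it should be free in the infrared. Its broken phase is presumably separated from weak coupling by a bulk transition. The strong-coupling threshold should therefore not be identified with the continuum $n_f^\star$. In particular, our bound neither confirms nor contradicts the lower continuum estimates of \cite{RS,expansion,functional}.

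The bound is also unlikely to be sharp. For $SU(3)$ it reads $N_f\le10.8$, which covers four and eight flavors but not twelve. Simulations at $\beta=0$ place the transition at $N_f=52(4)$ \cite{FKU}. We have not proved that the symmetry is restored at any $n_f$.

Both \eqref{ir} and \eqref{sumrule} hold at every coupling. Strong coupling is needed only to control $\vev{\xi\cdot\nabla S}$, which we bounded using the largest possible gauge force. A better estimate of this single expectation value would directly enlarge the range of $g$.

\end{document}
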